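\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\title{A Simpler FPRAS for the Permanent\\ via Relaxed Assignments and Column Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permanent of a nonnegative $n\times n$ matrix admits an FPRAS, by a theorem of Jerrum, Sinclair, and Vigoda (2004). Chen, Vigoda, and Yang (2026) showed that time $O(n^6\eps^{-2}\log^5 n)$ suffices for relative error $\eps$. We give a short, self-contained proof of their theorem, with one logarithmic factor to spare. The proof uses no hole weights, no canonical paths or flows, and no cooling of the matrix entries.

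We let every row choose a column and penalize empty columns. By a spectral-gap argument of Chen, Guo, Vigoda, and Yang (2026), which we prove in full for our model, such assignments can be sampled efficiently for every matrix. We then repeatedly draw an assignment and double a column that it leaves empty. An elementary real-rootedness argument shows that $O(n^2\log n)$ rounds make a random assignment likely to be a permutation, after which the permanent is easy to estimate.
\end{abstract}

\section{Introduction}

Let $A$ be a nonnegative $n\times n$ matrix, and let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. We study the problem of approximating the \emph{permanent}
\[
  \per(A)=\sum_{\sigma\in S_n}\prod_{u=1}^n A_{u,\sigma(u)}.
\]
When the entries are zeros and ones, this is the problem of counting perfect matchings in a bipartite graph, whose exact version is $\#\mathsf P$-complete~\cite{Valiant79}. The goal is a fully polynomial randomized approximation scheme (FPRAS).

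The classical algorithms run a Markov chain on perfect and near-perfect matchings. The chain goes back to Broder~\cite{Broder86}, and Jerrum and Sinclair~\cite{JS89} showed that it gives an FPRAS when the perfect matchings make up an inverse-polynomial fraction of its states. Jerrum, Sinclair, and Vigoda~\cite{JSV04} removed this condition. They attach a \emph{hole weight} to each of the $n^2$ possible pairs of unmatched vertices, and use canonical paths to prove rapid mixing when these weights are about right. Since the weights must themselves be learned by running the chain, their algorithm deforms the all-ones matrix slowly into $A$ and corrects the weights after each change. With a shorter cooling schedule and a sharper congestion bound, Bez\'akov\'a, \v{S}tefankovi\v{c}, Vazirani, and Vigoda~\cite{BSVV08} reached time $O(n^7\log^4 n)$ at fixed accuracy.

Chen, Vigoda, and Yang~\cite{CVY26} lowered this to $O(n^6\log^5 n)$. They speed up the learning of hole weights by means of a restricted Poincar\'e inequality, proved with coupled flows, and they import from~\cite{BSVV08} the mixing-time bound, the cooling schedule, a switching inequality, and the final estimator. Chen, Guo, Vigoda, and Yang~\cite{CGVY26} subsequently obtained time $\widetilde O(n^5)$ in the same framework, using energy-weighted flows. They went on to reach $\widetilde O(n^3)$ by introducing two more chains: one samples assignments of rows to columns, and the other learns $n$ hole weights along the cooling schedule. There is now also an FPRAS for perfect matchings in general graphs~\cite{OpenAI26}; its simplified proof by Liu and Meng~\cite{LM26} gives a much larger polynomial.

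We give a simpler proof of the main theorem of~\cite{CVY26}. The statement there has $\log^5 n$ in place of our $\log^4 n$. We do not attempt to match the running time of~\cite{CGVY26}.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that takes a nonnegative $n\times n$ matrix $A$, with $n\geq2$, and parameters $0<\eps,\delta<1$, runs in time
\[
  O\bigl(n^6\eps^{-2}\log^4 n\,\log(2/\delta)\bigr),
\]
and with probability at least $1-\delta$ outputs a number between $(1-\eps)\per(A)$ and $(1+\eps)\per(A)$.
\end{theorem}

As in~\cite{CVY26,CGVY26}, arithmetic operations, comparisons, and uniform random draws have unit cost. Logarithms are natural.

The simplification comes from using a sampler that needs no learned parameters. We allow several rows to choose the same column, and penalize each empty column by a factor $\theta$. A natural chain on these assignments has relaxation time $O(n/\theta)$ for \emph{every} matrix. The remaining difficulty is that permutations may be exponentially rare among the samples. To correct this, we draw a sample, double one of its empty columns, and repeat. Each doubling multiplies the permanent by exactly two. For small $\theta$, a column that is often empty is rarely chosen by several rows, so doubling it multiplies the total weight of all assignments by less than two. The share of the permutations therefore grows. With $\theta$ of order $n^{-2}$, it reaches a constant in $O(n^2\log n)$ rounds.

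Relaxing permutations to assignments, and the spectral-gap bound for the resulting chain, are due to~\cite{CGVY26}; our penalty function differs from theirs. The gap is proved by the Bochner method, developed for particle systems by Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP06}. It is also shown in~\cite{CGVY26} that a suitable column scaling makes permutations likely, and real-rootedness enters their analysis as well. Their scaling, however, is computed from hole weights, so they still need a chain on matchings, its flow analysis, and the cooling of the entries. Our contribution is the doubling rule and its analysis, which replace all three.

The doubling rule resembles the price updates of the auction algorithm~\cite{Bertsekas88}. Measuring the progress of a scaling procedure by the permanent is an idea of Linial, Samorodnitsky, and Wigderson~\cite{LSW00}, and stopping at a uniformly random time is a standard device for stochastic gradient methods~\cite{GL13}. Our real-rootedness lemma is an instance of the half-plane method~\cite{HL72,COSW04}, which we use one variable at a time, as Gurvits~\cite{Gurvits08} does for the van der Waerden bound. We prove all the lemmas we need. The only outside algorithms are bipartite matching and, for inputs that are not $0/1$, the Hungarian method.

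\paragraph{Organization.}
Section~\ref{sec:overview} describes the algorithm and derives Theorem~\ref{thm:main} from a sampling theorem and a scaling theorem. Section~\ref{sec:sampling} proves the first. Section~\ref{sec:scaling} reduces the second to an estimate for a single doubling, which is established in Section~\ref{sec:doubling}.

\section{Outline of the Permanent Algorithm}
\label{sec:overview}

Throughout, $B$ denotes a nonnegative $n\times n$ matrix with $\per(B)>0$. We write $u,v$ for rows and $a,b$ for columns. An \emph{assignment} is any map $\sigma:[n]\to[n]$ from rows to columns. Its weight, and the \emph{load} it puts on column $a$, are
\[
  B(\sigma):=\prod_{u}B_{u,\sigma(u)},
  \qquad
  k_a(\sigma):=|\sigma^{-1}(a)|.
\]
A column is \emph{empty} if its load is zero. The permutations are exactly the assignments with no empty column. For $0\leq\theta\leq1$, define
\[
  g_\theta(k):=\theta+(1-\theta)k,
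  \qquad
  h_\theta(\sigma):=\prod_a g_\theta\bigl(k_a(\sigma)\bigr),
  \qquad
  Z_\theta(B):=\sum_{\sigma:[n]\to[n]}B(\sigma)h_\theta(\sigma).
\]
The $n$ factors of $h_\theta(\sigma)$ are at least $\theta$ and have average $1$. By the AM--GM inequality,
\begin{equation}
  \theta^n\leq h_\theta(\sigma)\leq1.
  \label{eq:h-bounds}
\end{equation}
Moreover, $h_\theta=1$ on $S_n$, the function $h_1$ is identically $1$, and $h_0$ is the indicator of $S_n$. Thus $Z_\theta$ interpolates between an explicit product and the permanent:
\begin{equation}
  Z_1(B)=\prod_u\sum_a B_{ua},
  \qquad
  Z_0(B)=\per(B).
  \label{eq:endpoints}
\end{equation}
For $\theta>0$ we consider the distribution
\[
  \mu_{B,\theta}(\sigma):=\frac{B(\sigma)h_\theta(\sigma)}{Z_\theta(B)},
  \qquad\text{for which}\qquad
  \mu_{B,\theta}(S_n)=\frac{\per(B)}{Z_\theta(B)}.
\]
It can be sampled with no further assumption on $B$.

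\begin{theorem}[Sampling]
\label{thm:sampling}
Given $B$, $0<\theta\leq1$, and $0<\eta<1$, one can generate an assignment whose law is within total-variation distance $\eta$ of $\mu_{B,\theta}$ in time
\[
  O\left(n^2+\frac{n\log n}{\theta}\left(n\log\frac1\theta+\log\frac1\eta\right)\right).
\]
\end{theorem}

We use such samples to rescale the columns. Set
\[
  \theta_*:=\frac1{256n^2},
  \qquad
  T:=\lceil256n^2\log n\rceil.
\]
\begin{quote}
\textbf{Column doubling.} Set $B:=A$, choose $t\in\{0,\dots,T-1\}$ uniformly, and perform $t$ rounds. In each round, draw $\sigma\sim\mu_{B,\theta_*}$; if $\sigma$ has an empty column, multiply the first such column of $B$ by $2$. Return $B$.
\end{quote}

\begin{theorem}[Scaling]
\label{thm:scaling}
Suppose that the entries of $A$ lie in $[0,1]$ and that $\per(A)\geq1$. With probability at least $15/16$, column doubling returns a matrix $B$ with $\mu_{B,\theta_*}(S_n)\geq1/2$.
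\end{theorem}

Given such a matrix, the usual telescoping product connects the two quantities in~\eqref{eq:endpoints}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bipartite matching computation decides whether $\per(A)=0$. If $\eps<1/n!$, we evaluate the permanent from its definition in time $O(n\cdot n!)=O(n/\eps)$. So assume that $\per(A)>0$ and $\eps\geq1/n!$.

A $0/1$ matrix now satisfies the hypotheses of Theorem~\ref{thm:scaling}. For a general matrix, apply the Hungarian method~\cite[Chapter~17]{Schrijver03} to the costs $-\log A_{ua}$ on the support of $A$. Run in multiplicative form, it uses $O(n^3)$ operations, and its dual solution consists of positive numbers $x_u,y_a$ with $x_uA_{ua}y_a\leq1$ for all $u,a$ and with equality along some permutation. We replace $A$ by $(x_uA_{ua}y_a)$. This secures the hypotheses and multiplies the permanent by the known factor $\prod_ux_u\prod_ay_a$.

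Suppose first that exact samples are available. Run column doubling to obtain $B$. If $d$ doublings occurred, then $\per(A)=2^{-d}\per(B)$, so it suffices to estimate $\per(B)$. Starting from $\theta_0:=1$, put
\[
  \theta_{i+1}:=\max\left\{\left(1-\frac1{2n}\right)\theta_i,\ \theta_*\right\}
\]
until the value $\theta_*$ is reached, and then append a last value $\theta_\ell:=0$. We have $\ell=O(n\log n)$. For $0\leq i<\ell$, draw $\sigma\sim\mu_{B,\theta_i}$ and let
\[
  R_i:=\frac{h_{\theta_{i+1}}(\sigma)}{h_{\theta_i}(\sigma)},
  \qquad\text{so that}\qquad
  \E[R_i]=\frac{Z_{\theta_{i+1}}(B)}{Z_{\theta_i}(B)}.
\]
Let $\overline R_i$ be the average of $m:=\lceil96\ell/\eps^2\rceil$ copies of $R_i$, with all samples independent given $B$. By~\eqref{eq:endpoints}, the estimator $Y:=Z_1(B)\prod_{i<\ell}\overline R_i$ has mean $\per(B)$.

To bound its variance, fix $B$ with $\mu_{B,\theta_*}(S_n)\geq1/2$. For $i\leq\ell-2$, the ratio
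\[
  \frac{g_{\theta_{i+1}}(k)}{g_{\theta_i}(k)}
  =1+\frac{(\theta_i-\theta_{i+1})(k-1)}{g_{\theta_i}(k)}
\]
lies in $[1-\frac1{2n},1]$ when $k=0$, and in $[1,1+\frac{k}{2n}]$ when $k\geq1$. The loads sum to $n$, so $1/2\leq R_i\leq\e^{1/2}$. The last variable $R_{\ell-1}$ is the indicator of $S_n$, and its mean is at least $1/2$. In all cases $0\leq R_i\leq2$ and $\E[R_i]\geq1/2$, whence $\E[R_i^2]\leq2\E[R_i]\leq4\E[R_i]^2$. By independence,
\[
  \frac{\Var[Y]}{\E[Y]^2}
  \leq\left(1+\frac3m\right)^{\ell}-1
  \leq\e^{\eps^2/32}-1
  \leq\frac{\eps^2}{16}.
\]
By Chebyshev's inequality, the relative error of $Y$ exceeds $\eps$ with probability at most $1/16$. Together with Theorem~\ref{thm:scaling}, this bounds the failure probability by $1/8$.

The algorithm draws at most $N:=T+\ell m=O(n^2\eps^{-2}\log^2 n)$ samples. Now generate each of them by Theorem~\ref{thm:sampling}, with $\eta:=1/(8N)$. Coupling the approximate and exact executions one sample at a time shows that the failure probability grows by at most $1/8$, to at most $1/4$. Every call has $\theta\geq\theta_*$, and $\log(1/\eta)=O(n\log n)$ because $\eps\geq1/n!$. Each sample therefore costs $O(n^4\log^2 n)$, and one execution costs $O(n^6\eps^{-2}\log^4 n)$. We output the median of $O(\log(2/\delta))$ independent executions.
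\end{proof}

\section{Sampling Relaxed Assignments}
\label{sec:sampling}

Fix $B$ and $0<\theta\leq1$, and drop them from the notation $g,h,Z,\mu$. Scaling a row does not change $\mu$, so we assume that every row of $B$ sums to $1$. Then $\nu(\sigma):=B(\sigma)$ is a product distribution, in which row $u$ chooses column $a$ with probability $B_{ua}$. We have $\mu=h\nu/Z$, and the two distributions have the same support $\Omega$.

\subsection{The Resampling Chain}

For $k\geq1$, let
\[
  r(k):=\frac{g(k-1)}{g(k)}=1-\frac{1-\theta}{g(k)}.
\]
Since $g$ is nondecreasing and $g(1)=1$,
\begin{equation}
  \theta=r(1)\leq r(2)\leq\cdots\leq1.
  \label{eq:rates}
\end{equation}
Write $r_u(\sigma):=r(k)$, where $k$ is the load of column $\sigma(u)$. From $\sigma\in\Omega$, the \emph{resampling chain} moves as follows.
\begin{enumerate}
  \item Choose a row $u$ uniformly at random.
  \item With probability $r_u(\sigma)/2$, redraw $\sigma(u)$ from the distribution $(B_{ua})_{a\in[n]}$. Otherwise do nothing.
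\end{enumerate}
Let $P$ be its transition matrix. The next lemma is the gap bound of~\cite{CGVY26} for rates that are nondecreasing in the load, applied to the rates~\eqref{eq:rates}. We prove it in Section~\ref{sec:gap}.

\begin{lemma}
\label{lem:gap}
The resampling chain is irreducible and reversible with respect to $\mu$. Every eigenvalue of $P$ other than the simple eigenvalue $1$ lies in $[0,1-\theta/(2n)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Start the chain from a sample of $\nu$. By~\eqref{eq:h-bounds}, we have $Z=\E_\nu[h]\leq1$, and the initial density $\varphi:=\nu/\mu=Z/h$ is at most $\theta^{-n}$. By reversibility, the density after $t$ steps is $P^t\varphi$. Lemma~\ref{lem:gap} bounds the total-variation distance from $\mu$ by
\[
  \|P^t\varphi-1\|_{L^2(\mu)}
  \leq\e^{-\theta t/(2n)}\|\varphi-1\|_{L^2(\mu)}
  \leq\e^{-\theta t/(2n)}\,\theta^{-n}.
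\]
This is at most $\eta$ once $t\geq(2n/\theta)\bigl(n\log(1/\theta)+\log(1/\eta)\bigr)$. Normalizing the rows and tabulating their partial sums takes $O(n^2)$ time. If we maintain the loads, each step then takes $O(\log n)$ time by binary search.
\end{proof}

\subsection{The Spectral Gap}
\label{sec:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
In every state, each row is redrawn with positive probability, so the chain is irreducible on the product set $\Omega$. For $f:\Omega\to\R$, define
\[
  D_uf:=f-\E_\nu\bigl[f\mid\sigma(v),\ v\neq u\bigr],
  \qquad
  Lf:=\sum_u r_u\,D_uf.
\]
Then $P=I-L/(2n)$. Because $\nu$ is a product distribution, the operators $D_u$ commute and satisfy $D_u^2=D_u$. Moreover, $D_u$ is symmetric for the bilinear form $(f,f')\mapsto\E_\nu[wff']$ whenever the function $w$ does not depend on $\sigma(u)$. We use this twice.

First, $hr_u$ is the product $\prod_a g(k_a)$ with row $u$ left out of the loads, so it does not depend on $\sigma(u)$. Taking $w=hr_u/Z$ and summing over $u$ gives
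\begin{equation}
  \E_\mu[f\,Lf']=\sum_u\E_\mu[r_u\,D_uf\,D_uf'].
  \label{eq:dirichlet}
\end{equation}
Thus $L$ is self-adjoint and positive semidefinite on $L^2(\mu)$. In particular $P$ is reversible, and its eigenvalues are nonnegative because it is lazy.

Second, for distinct rows $u,v$, let
\[
  r_{uv}(\sigma):=
  \begin{cases}
    r_u(\sigma)\,r_v(\sigma), & \text{if }\sigma(u)\neq\sigma(v),\\
    r(k)\,r(k-1), & \text{if }\sigma(u)=\sigma(v)\text{ and this column has load }k.
  \end{cases}
\]
Then $hr_{uv}$ is the product $\prod_a g(k_a)$ with both rows left out of the loads, so it depends on neither $\sigma(u)$ nor $\sigma(v)$. Taking $w=hr_{uv}/Z$ gives
\begin{equation}
  \E_\mu[r_{uv}\,D_uf\,D_vf]=\E_\mu\bigl[r_{uv}\,(D_uD_vf)^2\bigr]\geq0.
  \label{eq:cross-terms}
\end{equation}

We claim that at every $\sigma\in\Omega$, writing $d_u:=D_uf(\sigma)$,
\begin{equation}
  \Bigl(\sum_u r_ud_u\Bigr)^2-\sum_{u\neq v}r_{uv}d_ud_v
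  \geq\theta\sum_u r_ud_u^2,
  \label{eq:pointwise}
\end{equation}
where the second sum is over ordered pairs. On the left, the terms with $\sigma(u)\neq\sigma(v)$ cancel, so we may consider each column separately. A column chosen by a single row $u$ contributes $r(1)^2d_u^2=\theta r_ud_u^2$. A column chosen by a set $U$ of $k\geq2$ rows contributes
\[
  r(k)\bigl(r(k)-r(k-1)\bigr)\Bigl(\sum_{u\in U}d_u\Bigr)^2
  +r(k)r(k-1)\sum_{u\in U}d_u^2
  \geq\theta\sum_{u\in U}r_ud_u^2,
\]
by~\eqref{eq:rates}. This proves~\eqref{eq:pointwise}.

Averaging~\eqref{eq:pointwise} under $\mu$ and applying~\eqref{eq:dirichlet} and~\eqref{eq:cross-terms}, we obtain
\[
  \E_\mu[(Lf)^2]\geq\theta\E_\mu[f\,Lf].
\]
Every eigenvalue $\lambda\geq0$ of $L$ therefore satisfies $\lambda^2\geq\theta\lambda$, so the nonzero ones are at least $\theta$. Since $P=I-L/(2n)$, the lemma follows.
\end{proof}

\section{Scaling via Column Doubling}
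\label{sec:scaling}

From now on $\theta=\theta_*$. We follow column doubling through the potential
\[
  \Phi(B):=\log\frac{Z_\theta(B)}{\per(B)}=\log\frac1{\mu_{B,\theta}(S_n)}\geq0.
\]
The effect of one doubling is controlled by the following lemma, proved in Section~\ref{sec:doubling}.

\begin{lemma}
\label{lem:doubling}
Suppose that column $a$ is empty with probability $p>0$ under $\mu_{B,\theta}$, and let $B'$ be obtained from $B$ by doubling that column. Then
\[
  \Phi(B')-\Phi(B)\leq\frac\theta p-\frac p2.
\]
\end{lemma}

The term $\theta/p$ is large when the column is rarely empty. But the algorithm selects the column with probability at most $p$, so this term costs at most $\theta$ in expectation. This is why a single sample per round is enough.

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Consider a round that starts from $B$, and let $s:=\mu_{B,\theta}(S_n)$. Let $p_a$ be the probability that column $a$ is empty, and let $c_a$ be the probability that it is the first empty column. Then $c_a\leq p_a$ and $\sum_a c_a=1-s$. By Lemma~\ref{lem:doubling} and the Cauchy--Schwarz inequality, the expected change in $\Phi$ is at most
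\begin{equation}
  \sum_{a:\,c_a>0}c_a\left(\frac\theta{p_a}-\frac{p_a}2\right)
  \leq n\theta-\frac12\sum_a c_a^2
  \leq n\theta-\frac{(1-s)^2}{2n}.
  \label{eq:drift}
\end{equation}

Let $B_0=A,B_1,\dots,B_T$ be the matrices obtained by performing $T$ rounds, and let $s_j:=\mu_{B_j,\theta}(S_n)$. The procedure returns $B_t$ for an independent uniform index $t\in\{0,\dots,T-1\}$. The entries of $A$ are at most $1$, so~\eqref{eq:h-bounds} gives $Z_\theta(A)\leq n^n$. Since $\per(A)\geq1$, it follows that $\Phi(B_0)\leq n\log n$. Summing~\eqref{eq:drift} over the rounds yields
\[
  0\leq\E[\Phi(B_T)]
  \leq n\log n+Tn\theta-\frac1{2n}\sum_{j=0}^{T-1}\E\bigl[(1-s_j)^2\bigr].
\]
By the choice of $T$ and $\theta$,
\[
  \E\bigl[(1-s_t)^2\bigr]
  \leq\frac{2n^2\log n}{T}+2n^2\theta
  \leq\frac1{64}.
\]
Markov's inequality now shows that $s_t<1/2$ with probability at most $1/16$.
\end{proof}

\section{Analysis of One Doubling}
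\label{sec:doubling}

To prove Lemma~\ref{lem:doubling}, we show that a column that is often empty seldom has load two or more. Fix $B$ and a column $a$, and write $g=g_\theta$. Consider the generating polynomial of the load of $a$, with the factor $g(k_a)$ omitted:
\[
  q(x)=\sum_{k\geq0}q_kx^k
  :=\sum_\sigma B(\sigma)\,x^{k_a(\sigma)}\prod_{b\neq a}g\bigl(k_b(\sigma)\bigr).
\]

\begin{lemma}
\label{lem:real-roots}
Every complex root of $q$ lies in $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\HH:=\{z\in\mathbb C:\operatorname{Re}z>0\}$. Since $B$ is nonnegative and has no zero row, the polynomial
\[
  \sum_\sigma B(\sigma)\prod_b z_b^{k_b(\sigma)}=\prod_u\sum_b B_{ub}z_b
\]
has no zero in $\HH^n$. The operator $\theta+(1-\theta)z_b\,\partial/\partial z_b$ preserves this property. To see this, fix the other variables in $\HH$. The resulting polynomial $F(z)$ in $z=z_b$ has no zero in $\HH$. If $\xi_j$ are its roots, with multiplicity, then for $z\in\HH$,
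\[
  \frac{\theta F(z)+(1-\theta)zF'(z)}{zF(z)}
  =\frac\theta z+(1-\theta)\sum_j\frac1{z-\xi_j}.
\]
The right side has positive real part, because $z$ and every $z-\xi_j$ lie in $\HH$. So the numerator on the left is nonzero.

The operator multiplies $z_b^k$ by $g(k)$. Applying it for every $b\neq a$ therefore gives a homogeneous polynomial $Q$ of degree $n$, with no zero in $\HH^n$, such that $q(x)=Q(1,\dots,x,\dots,1)$ with $x$ in position $a$. Any $x\in\mathbb C\setminus(-\infty,0]$ has a square root $\zeta\in\HH$. Then $\zeta^{-1}\in\HH$ as well, and
\[
  q(x)=\zeta^n\,Q(\zeta^{-1},\dots,\zeta,\dots,\zeta^{-1})\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:doubling}]
Let $\pi_k:=g(k)q_k/Z_\theta(B)$ be the probability that column $a$ has load $k$, so that $\pi_0=p$. Doubling the column multiplies the permanent by $2$ and the weight of $\sigma$ by $2^{k_a(\sigma)}$. Hence
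\begin{equation}
  \e^{\Phi(B')-\Phi(B)}=\sum_{k\geq0}\pi_k2^{k-1}=\frac p2+H(2),
  \qquad\text{where}\quad
  H(x):=\sum_{k\geq1}\pi_kx^{k-1}.
  \label{eq:potential-change}
\end{equation}

Since $p>0$, we have $q_0>0$. By Lemma~\ref{lem:real-roots}, we can write $q(x)=q_0\prod_j(1+\rho_jx)$ with every $\rho_j>0$. Using $g(0)=\theta$ and $g(1)=1$, we find
\[
  \rho:=\sum_j\rho_j=\frac{q_1}{q_0}=\frac{\theta\pi_1}{\pi_0}\leq\frac\theta p.
\]
The ratio $q_k/q_0$ is the sum of the products $\prod_{j\in J}\rho_j$ over index sets $J$ of size $k$. Multiplying this sum by $\rho$ produces each product over a set of size $k+1$ exactly $k+1$ times, along with other nonnegative terms. Thus $(k+1)q_{k+1}\leq\rho q_k$. The definition of $g$ gives $k\,g(k+1)\leq(k+1)\,g(k)$, and combining the two inequalities yields
\[
  k\,\pi_{k+1}\leq\rho\,\pi_k\qquad(k\geq1).
\]
Comparing coefficients, we get $H'(x)\leq\rho H(x)$ for $x>0$. So $\e^{-\rho x}H(x)$ is nonincreasing there, and $H(2)\leq\e^\rho H(1)=\e^\rho(1-p)$. Substituting into~\eqref{eq:potential-change}, we conclude that
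\[
  \e^{\Phi(B')-\Phi(B)}
  \leq\frac p2+\e^\rho(1-p)
  \leq\e^\rho\left(1-\frac p2\right)
  \leq\exp\left(\frac\theta p-\frac p2\right).\qedhere
\]
\end{proof}

\end{document}
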